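\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\medskip}
\newcommand{\gap}{\par\medskip}

\begin{document}
\title{THE GENUS OF A JACOBIAN PAIR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ and $g$ be complex polynomials in two variables whose jacobian is a
nonzero constant, with $\deg f\ge\deg g$, and let $\gamma$ be the genus of the
general fibre of $f$. We prove that $f$ and $g$ generate the polynomial ring if
this fibre is hyperelliptic, whatever its genus, and also if $\gamma\le 6$. For
arbitrary $\gamma$ we prove that a pair which does not generate the polynomial
ring can be carried by automorphisms to a pair of degree less than
$37(\gamma+1)^{3/2}$. Thus in each genus the plane jacobian conjecture is a
problem of bounded degree. The bound comes from comparing the poles and the
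zeros of $dg$ on the fibre. The hyperelliptic case rests in addition on
adjunction theory and on a divisibility in a divisor class group.
\end{abstract}
\maketitle

\sect{Section 1: Introduction}

Let $R_2=\C[X,Y]$, and for $f,g$ in $R_2$ write $J(f,g)=f_Xg_Y-f_Yg_X$. We call
$(f,g)$ a {\bf jacobian pair} if $J(f,g)$ is a nonzero constant, and we call it
{\bf automorphic} if $\C[f,g]=R_2$. The plane jacobian conjecture says that
every jacobian pair is automorphic. Its analogue in three variables was refuted
in July 2026 by an example of Alp\"oge (see \cite{Es2}), but the plane case is
open. Two pairs are {\bf equivalent} if the maps $\C^2\to\C^2$ which they define
differ by polynomial automorphisms of the source and the target.

Let $(f,g)$ be a jacobian pair. As $f$ has no critical point, the curve $f=c$ is
irreducible for general $c$. Let $C_c$ be its smooth projective model. We call
$C_c$ the {\bf general fibre} of $f$, and we put
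$$
\gamma(f)=\text{the genus of }C_c
\quad\text{ and }\quad N=[\C(X,Y):\C(f,g)].
$$
Assuming that $\deg f\ge\deg g$, we shall prove the following.

\gap
(I) If $C_c$ is hyperelliptic then $(f,g)$ is automorphic.

(II) If $\gamma(f)\le 6$ then $(f,g)$ is automorphic.

(III) If $(f,g)$ is not automorphic then $N\le 3\gamma(f)+5$, and $(f,g)$ is
equivalent to a pair whose degrees are less than $37(\gamma(f)+1)^{3/2}$.
\gap

In (I) no bound is imposed on the genus, on the degrees, on $N$, or on the
number of places at infinity. By (III), the conjecture in any given genus follows
from the conjecture in an explicit degree. Note that the usual genus formula
bounds the genus in terms of the degree, whereas (III) goes the other way.

Our starting point is the paper \cite{AA} of Abhyankar and Assi. Their identity
(5.8.2) expresses the betabar invariant of a polynomial without critical points
through the genus and the number of places at infinity. They use it to settle the
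conjecture when this invariant vanishes, and when the irregular values are very
few. They also show that the branches of $f$ on which $g$ has a pole are grouped
in packets. We shall measure the genus carried by these packets.

The earlier results on the genus which we know of concern rational fibres. Razar
\cite{Raz} proved the conjecture when all the fibres of one component are
irreducible and rational; see also \cite{Hei}. L\^e \cite{Le} treated simple
rational polynomials, and Nguyen Van Chau \cite{Ch2} treated pairs of rational
polynomials. We know of no result which covers a positive genus without further
hypotheses. In another direction, Moh \cite{Moh} verified the conjecture up to
degree $100$, and Guccione, Guccione, Horruitiner and Valqui \cite{GGHV} went
further. Their theorem is used for (I) and (II), but not for (III). We do not
prove the conjecture itself. Moreover, unlike \cite{Raz} and \cite{Le}, we need
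the hypothesis to bear on the component of larger degree; see Remark (7.4).

In Section 2 we pass to a normal form. In Section 3 we set up the tree of
Puiseux expansions at infinity. This material is essentially known from
\cite{Abh, AA, GGV1, Hei, Jos, Moh}, and we prove what we need of it. In Section
4 we show that $dg$ has at most $3\gamma(f)+6$ poles on $C_c$. In Section 5 we
bound its zeros from below in terms of the Newton polygon, and deduce (III).
Section 6 contains the proof of (II), and Section 7 that of (I).

\sect{Section 2: Standard Pairs}

Let $(f,g)$ be a jacobian pair which is not automorphic, and let
$\deg f:\deg g=m:n$ in lowest terms. Let $U,V$ be the coordinates of the target.
Let $B$ be the set of its points over which the map $(f,g)$ is not proper. This
is a nonempty curve, and over its complement the map is an unramified covering of
degree $N$. We shall use three known results.

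\gap
(2.1) (\cite[Theorem 1]{Ch1}.) There are nonzero constants $\alpha,\beta$ such
that each component of $B$ is the image of a polynomial map
$t\mapsto(\alpha t^{im}+\cdots,\beta t^{in}+\cdots)$, where $i\ge1$ and the dots
stand for lower terms. In particular $B$ has only one point at infinity, and
$m:n$ is unchanged by automorphisms of the source.

\gap
(2.2) (\cite[10.2.1 and 10.2.21]{Es1}, going back to \cite{Abh}.) The Newton
polygons of $f$ and $g$, that is, the convex hulls of the supports together with
the origin, are similar in the ratio $m:n$. After an automorphism of the source,
the support of $f$ lies in a rectangle $[0,i]\times[0,j]$ with $1\le i\le j$, and
contains $(i,j)$.

\gap
(2.3) (\cite[Theorem 2.1]{GGHV}.) Either $\max(\deg f,\deg g)\ge125$, or the two
degrees are $72$ and $108$.

\gap
We call the pair {\bf standard} if $m>n\ge2$ and, for some integers
$1\le u\le v$,
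$$
f=X^{mu}Y^{mv}+\cdots\quad\text{ and }\quad g=X^{nu}Y^{nv}+\cdots
$$
where every omitted monomial properly divides the displayed one. Translations of
$X$ and $Y$ preserve this property. For a standard pair and any $c\in\C$,
\begin{equation*}
\deg f(X,c)\text{ and }\deg f(c,Y)\text{ are positive multiples of }m.
\tag{2.4}
\end{equation*}
Indeed $n\deg f(X,c)=m\deg g(X,c)$ by (2.2), where constants are given degree
$0$. If both polynomials were constant then $J(f,g)$ would vanish on the line
$Y=c$. The same argument applies to $f(c,Y)$.

\gap
{\bf Reduction Lemma (2.5).} {\it Let $(f,g)$ be a jacobian pair which is not
automorphic, with $\deg f\ge\deg g$. Then it is equivalent to a standard pair
$(f^*,g^*)$ with $\gamma(f^*)\le\gamma(f)$.}

\gap
PROOF. Let $\gamma(f,g)$ be the genus of the inverse image of a general line. The
branch locus in $\PP^2$ lies in the union of $B$ and the line at infinity. By
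(2.1), for general $c$ the line $U=c$ meets this union transversally at smooth
points. So the Riemann-Hurwitz formula gives $\gamma(f)=\gamma(f,g)$. This holds
whenever $\deg f\ge\deg g$.

Suppose that $n=1$, and put $t_0=\alpha/\beta^m$. Applying (2.1) to the pair
$(f-t_0g^m,g)$ we get $\deg(f-t_0g^m)<\deg f$. We claim that
$\gamma(f-t_0g^m,g)\le\gamma(f,g)$. This is clear if $m=1$. If $m>1$, consider
the curves $U=tV^m+t'V+c$ in the weighted plane $\PP(m,1,1)$. Such a curve
crosses the line at infinity transversally at the point $U/V^m=t$, while $B$
reaches that line only at $U/V^m=t_0$. Hence for $t\ne t_0$ and general $t',c$
the curve is transversal to the branch locus, and $\gamma(f-tg^m,g)$ has the same
value for all $t\ne t_0$. Since $t_0\ne0$, this value is $\gamma(f,g)$. The
geometric genus cannot increase under specialization, so the claim follows.

We repeat this step, interchanging the components when necessary, until neither
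degree divides the other. Then we apply (2.2) and multiply the components by
constants.

\sect{Section 3: The Tree of Discs}

In Sections 3 to 6, unless otherwise stated, $(f,g)$ is a standard pair and
$\gamma=\gamma(f)$.

Let $\eta$ be a Puiseux series in $X^{-1}$ whose degree in $X$ is at most $0$,
and let $\lambda$ be a real number. For $0\ne\phi\in R_2$ we write
$$
\phi(X,\eta+\xi X^{\lambda-1})=\phi_0(\xi)X^{d_\phi}
+(\text{terms of lower degree in }X)
$$
with $0\ne\phi_0\in\C[\xi]$. We call $(\eta,\lambda)$ a {\bf disc}. Changing
$\eta$ by terms of degree $\le\lambda-1$ only translates $\xi$, and gives the
same disc. The discs $(\eta,\lambda')$ with $\lambda'>\lambda$ are called
{\bf larger}. As a function of $\lambda$, $d_\phi$ is convex and piecewise linear,
with right slope $\deg\phi_0$ and left slope $\operatorname{ord}\phi_0$. Also
$d_\phi\ge\deg\phi(X,\eta)$. By the chain rule
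\begin{equation*}
d_{J(\phi,\psi)}+\lambda\le d_\phi+d_\psi.
\tag{3.1}
\end{equation*}
Equality holds exactly when $d_\phi\phi_0\psi_0'-d_\psi\phi_0'\psi_0\ne0$, and
then this polynomial is $J(\phi,\psi)_0$.

Put $\delta=d_f/m$ and $e=(\deg f_0)/m$. When $\delta>0$ we put
$$
\ell=\lambda/\delta\quad\text{ and }\quad\rho_\phi=d_\phi/\delta,
$$
and we say that $0\ne\phi\in\C[f,g]$ is {\bf related} to $f$ if $\phi_0$ is a
constant times $f_0^{\rho_\phi/m}$. This means that (3.1) is strict for $f$ and
$\phi$. Comparing slopes, we see that $\rho_\phi$ is then constant near $\lambda$.

A disc is {\bf regular} if $\delta>0$, $\rho_g=n$, and $g$ is related to $f$.
Given the first two conditions, the third says that $\ell<m+n$. All discs with
$\lambda>1$ are regular, and for them $\delta=u+v(\lambda-1)$. At a regular disc
there is a polynomial $h$ of degree $e$ such that $f_0=h^m$ and $g_0$ is a
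constant times $h^n$. A {\bf packet} is a disc with $\delta>0$ and $\ell=m+n$
such that all larger discs are regular. We do not distinguish packets given by
conjugate series. They play the role of the packets of branches in
\cite[Section 9]{AA}.

Consider a regular disc with rational $\lambda$, or a packet; at a packet
$\lambda$ is automatically rational. Delete from $\eta$ the terms of degree
$\le\lambda-1$, and let $\kappa$ be the least common denominator of the remaining
exponents. Let $\sigma$ be the denominator of $\kappa\lambda$, and put
$$
L=\kappa\sigma\lambda,\qquad H=\kappa\sigma\delta,\qquad
\Delta=\kappa(e\lambda-\delta)=(Le-H)/\sigma.
$$
Then $\gcd(L,\sigma)=1$ and $\ell=L/H$. In the {\bf chart}
$X=t^{-\kappa\sigma}$, $Y=\eta+\xi t^{\kappa\sigma-L}$, the substitutions
$(t,\xi)\mapsto(\zeta t,\zeta^L\xi)$ with $\zeta^\sigma=1$ fix $X$ and $Y$. Hence
\begin{equation*}
\phi_0(\zeta^L\xi)=\zeta^{\kappa\sigma d_\phi}\phi_0(\xi).
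\tag{3.2}
\end{equation*}
Since $m$ and $n$ are coprime, it follows that $H$ and $\Delta$ are integers,
and that $h(\zeta^L\xi)=\zeta^Hh(\xi)$ at a regular disc.

At a regular disc with $e>0$, consider the group generated by the $\rho_\phi$
for all $\phi$ related to $f$. It contains $m$ and $n$, and for each of its
members $\rho$ the function $h^\rho$ is rational. So it equals $(1/r)\Z$, where
$r$ divides the multiplicity of every root of $h$. We call $r$ the {\bf index}
of the disc.

\gap
{\bf Persistence Lemma (3.3).} {\it Fix $\eta$, and consider an interval of
values of $\lambda$ on which $\delta>0$ and $\ell$ is strictly monotone. If
$\phi$ is related to $f$ at one point of the interval, then it is so, with the
same $\rho_\phi$, at all points where $\ell$ is smaller.}

\gap
PROOF. By induction on the degree of $\phi$ in $g$, we prove this together with
the assertion that $\rho_\phi$ is a nondecreasing function of $\ell$. Both are
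clear for $\phi\in\C[f]$. Otherwise $\psi=J(f,\phi)$ is a nonzero constant times
$\partial\phi/\partial g$. Now (3.1) reads $\rho_\phi\ge\rho_\psi+\ell-m$. By
induction the right side is strictly increasing in $\ell$. The left side is
locally constant wherever the inequality is strict. Both assertions follow.

\gap
{\bf Differential Lemma (3.4).} {\it At a regular disc with $e>0$ and rational
$\lambda\ne0$ there is a rational function $q(\xi)$ such that
$$
q'-\ell q\,h'/h=1\quad\text{ and }\quad
q(\zeta\xi)=\zeta q(\xi)\text{ for }\zeta^\sigma=1.
$$
At a root of $h$ of multiplicity $e_i$, either $q$ has a simple zero and
$\ell e_i\ne1$, or else $\ell<0$ and $q$ has a pole of order $-\ell e_i$. There
are no other finite poles. If $\ell<0$ then $\deg q=1$. If $\ell>0$ and $h$ has
at least two distinct roots, then $\deg q=\ell e\ge2$, the function $h^\ell$ is
not a polynomial, and $\ell r\in\Z$ where $r$ is the index of any slightly larger
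disc.}

\gap
PROOF. The field $\C(t,\xi)$ of the chart is finite over $\C(f,g)$, so the
valuation $\operatorname{ord}_t$ has a transcendental residue on $\C(f,g)$. Hence
some $\phi\in\C[f,g]$ is not related to $f$. Choose one of least degree in $g$.
Then $\psi=J(f,\phi)$ is nonzero and related to $f$, and
$\rho_\phi=\rho_\psi+\ell-m$. The formula for $\psi_0$ following (3.1) shows that
a constant multiple $q$ of $\phi_0f_0/\psi_0$ satisfies the differential
equation. The symmetry of $q$ follows from (3.2) and this equation. Comparing
leading terms at the roots of $h$ and at infinity gives the assertions on zeros,
poles and degrees.

Let $\ell>0$ and let $h$ have at least two distinct roots. Suppose that $h^\ell$
is a polynomial. Then the rational map $qh^{-\ell}$ has degree
$\sum(\ell e_i-1)\le\ell e-2$. But its derivative is $h^{-\ell}$, so it has
multiplicity $\ell e-1$ at infinity, which is absurd. Finally, $\deg q=\ell e$
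gives $\deg\phi_0=\rho_\phi e$. So at slightly larger discs both $\phi$ and $\psi$
are related to $f$, and $\rho_\phi-\rho_\psi+m$ retains the value $\ell$.

\gap
At a place at infinity of $C_c$ exactly one of $X,Y$ has a pole, because $f$ is
dominated by the monomial $X^{mu}Y^{mv}$. The poles of $X$ are given by the roots
$\eta$ of $f-c$.

\gap
{\bf Packet Lemma (3.5).} {\it We have $u<v$. Every pole of $g$ on $C_c$ is given
by a root $\eta$ of $f-c$ such that $(\eta,\lambda)$ is a packet for some
$\lambda$.}

\gap
PROOF. Let $\eta$ be a root of $f-c$ with $\deg g(X,\eta)>0$, and let $\lambda$
decrease from $+\infty$. While the discs are regular we have
$n\delta\ge\deg g(X,\eta)>0$, and so $d_f=d_{f-c}$. But $d_{f-c}$ tends to
$-\infty$. Hence we reach a first disc which is not regular, and it is a packet.
There $e\ge1$, so $e\lambda-\delta>0$. By convexity this inequality holds at all
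larger discs. For $\lambda>1$ it says that $v>u$.

If $g$ and $Y$ had a common pole, the same argument with $X$ and $Y$ interchanged
would give $u>v$. Since $g$ has at least one pole, the lemma follows.

\gap
At a regular disc, call a root of $h$ {\bf major} if its multiplicity $e_i$
satisfies $\ell e_i>1$. Take a root $\eta$ of $f$ which belongs to it, and let
$\lambda$ decrease. As long as $h$ has only one distinct root, $e$ and
$e\lambda-\delta>0$ stay constant. So does $\kappa$, since by (3.2) a single root
is $0$ unless $\sigma=1$. Meanwhile $\ell$ increases, and it would tend to
infinity as $\delta\to0$. So we arrive either at a packet, or at a regular disc
where $h$ has several roots, which we call a {\bf fork}. The open chain of discs
so traversed is an {\bf edge} of {\bf type} $(\Delta,e)$.

The {\bf top edge} is obtained in the same way from the discs with $\lambda>1$,
and has type $(v-u,v)$. Starting from it and following the major roots at every
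fork, we get a finite tree whose ends are all the packets. By (3.3), the index of
a regular disc of this tree divides the index of every larger disc. The
{\bf index of an edge} is the least index of its discs.

\gap
{\bf Fork Lemma (3.6).} {\it Let an edge of type $(\Delta,e)$ and index $r$ end
at a fork. If $\sigma=1$, translate $\xi$ so that $q(0)=0$. Let $e_0\ge0$ be the
multiplicity of $0$ in $h$, and let $e_1,e_2,\dots$ be the multiplicities of the
nonzero roots, one for each orbit of the $\sigma$-th roots of unity. Put
$$
\Delta_0=(Le_0-H)/\sigma\quad\text{ and }\quad\Delta_i=Le_i-H\text{ for }i>0.
$$

(3.6.1) There are positive integers $w,j$ with $\ell e=1+\sigma w$, $\Delta=Hw$
and $\ell=j/r$. There are at most $w$ nonzero orbits, and
$e=e_0+\sigma\sum_{i>0}e_i$.

(3.6.2) The $\Delta_i$ are nonzero integers, and at least one is positive. The
edges leaving the fork correspond to the positive $\Delta_i$ and have types
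$(\Delta_i,e_i)$. If $w=1$ then $\Delta_0+\Delta_1=0$.

(3.6.3) The index $r'$ of an edge leaving the fork divides $r$ and all the $e_i$,
and $\ell r'\notin\Z$. Thus $r'<r$, and an edge of index $1$ ends at a packet.}

\gap
PROOF. By (3.4), $q$ is $\xi$ times a polynomial of some degree $w$ in
$\xi^\sigma$, and it vanishes at all the roots of $h$. Also
$\sigma\Delta=H(\ell e-1)$. This gives (3.6.1). On passing to a nonzero root
$\kappa$ is multiplied by $\sigma$, and on passing to the root $0$ it is unchanged;
this gives the types. By (3.2), $\Delta_0$ is an integer. Since $h$ has at most
$\ell e$ distinct roots and $\ell e_i\ne1$, some root is major. If $w=1$ then
$\Delta_0+\Delta_1=\Delta-H=0$. Finally $r'$ divides the index of the fork, which
divides $r$ and the $e_i$. If $\ell r'$ were an integer then $h^\ell$ would be a
polynomial.

\sect{Section 4: The Poles of $dg$}

Let $s$ be the number of distinct poles of $g$ on $C_c$. Counting multiplicities,
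$dg$ has $N+s$ poles, and so the number of its zeros is
$$
Z=2\gamma-2+N+s.
$$

Let $P$ be a packet. Then $\deg f_0=me$ and $\deg g_0=ne$, and
$mf_0g_0'-nf_0'g_0$ is a nonzero constant. So $f_0g_0$ has only simple roots.
Since $L=(m+n)H$, we have $\gcd(H,\sigma)=1$ and
\begin{equation*}
\sigma\Delta=H((m+n)e-1).
\tag{4.1}
\end{equation*}
By (3.2), $\sigma$ divides $m$ if $f_0(0)\ne0$, and divides $n$ if
$g_0(0)\ne0$. Hence
\begin{equation*}
\sigma\le m\quad\text{ and }\quad\Delta\ge((m+n)e-1)/m>e.
\tag{4.2}
\end{equation*}
The poles of $g$ in $P$ correspond to the orbits of the roots of $f_0$. Let
$\Theta(P)$ be their contribution to $N+s$. There are two cases.

(A) $\sigma$ divides $m$. Put $j=m/\sigma$ and $p=je$. There are $p$ poles, each
of order $nH$. Thus $\Theta(P)=p(nH+1)$ and $m\Delta=H((m+n)p-j)$.

(B) $\sigma>1$ divides $n$, and so $f_0(0)=0$. Put $j=n/\sigma$ and
$p=(me-1)/\sigma$. There are $p$ poles of order $nH$ and one of order $jH$. Thus
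$\Theta(P)=H(np+j)+p+1$ and $m\Delta=H((m+n)p+j)$.

In both cases $P$ contributes $mneH/\sigma$ to $N$.

Let $\Gamma_P$ be the smooth projective model of the quotient of the irreducible
curve $\tau^{mH}=f_0(\xi)$ by the substitutions
$(\tau,\xi)\mapsto(\zeta\tau,\zeta^L\xi)$ with $\zeta^\sigma=1$. Let $\gamma(P)$
be its genus. The function $G_P=\tau^{-nH}g_0(\xi)$ on $\Gamma_P$ has poles of
the orders just listed, and $dG_P$ is a constant times $\tau^{-(m+n)H}d\xi$. Put
$\nu=\gcd(H,e)$. There are at most $m\nu$ points over $\xi=\infty$, and the
multiplicities of $G_P$ at them add up to $mH((m+n)e-1)/\sigma=m\Delta$. Therefore
\begin{equation*}
2\gamma(P)-2\ge m(\Delta-\nu)-\Theta(P).
\tag{4.3}
\end{equation*}

\gap
{\bf Gluing Lemma (4.4).} {\it If there are $k$ packets then
$$
\gamma\ge\sum_P\gamma(P)+(m-1)(k-1).
$$}

PROOF. The constant $g_0^m/f_0^n$ is the same at all discs larger than $P$, and
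it is $1$ for $\lambda>1$. So $G_P^m=1$ at the points over $\xi=\infty$. Around
each $m$-th root of unity $\omega$ choose a small round open neighbourhood
$U_\omega$, whose closure contains no critical value of any $G_P$ other than
$\omega$. Let $\Sigma$ be the complement in $\PP^1$ of their union. Then
$G_P^{-1}(\Sigma)$ is a compact connected bordered surface of genus $\gamma(P)$,
on which $\xi$ and $\tau$ are bounded.

Let $c=z^{-m}$ with $z$ small, and put $t=z^{1/H}\tau$ in the chart of $P$. The
equation $f=c$ and the function $z^ng$ become
$$
\tau^{mH}=f_0(\xi)+O(z^{1/H})\quad\text{ and }\quad
z^ng=\tau^{-nH}\bigl(g_0(\xi)+O(z^{1/H})\bigr).
$$
For small $t\ne0$ and bounded $\xi$, the chart identifies only points conjugate
under the $\sigma$-th roots of unity, and the charts of different packets have
disjoint images. Hence the surfaces $G_P^{-1}(\Sigma)$ deform to disjoint
subsurfaces $S_P$ of $C_c$, each a connected component of $(z^ng)^{-1}(\Sigma)$.
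Every component of this set contains a pole of $g$, so by (3.5) there are no
others.

Let $T_\omega=(z^ng)^{-1}(U_\omega)$. Consider the equivalence relation on
packets generated by declaring $P$ and $P'$ equivalent when $S_P$ and $S_{P'}$
touch the same component of $T_\omega$. When $c$ goes once round a large circle,
each $S_P$ returns to itself. Meanwhile $z^n$ is multiplied by a primitive $m$-th
root of unity, so the $T_\omega$ are permuted cyclically. Thus the relation does
not depend on $\omega$. As $C_c$ is connected, it has only one class.

Form the graph whose vertices are the $S_P$ and the components of all the
$T_\omega$, and whose edges are the boundary circles. By what we have just seen,
for each $\omega$ the circles bounding $T_\omega$ outnumber its components by at
least $k-1$. So the first Betti number of the graph is at least $m(k-1)-k+1$. The
genus of $C_c$ is this Betti number plus the sum of the genera of the pieces.

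\gap
{\bf Numerical Lemma (4.5).} {\it We have $\Theta(P)\le3\gamma(P)+6$ if $e\ge2$,
and $\Theta(P)\le3\gamma(P)+3(m+1)/2$ in every case.}

\gap
PROOF. Put $E=3m(\Delta-\nu)-5\Theta(P)$. By (4.3) we have
$\Theta(P)\le3\gamma(P)-(E+6)/2$. Since $m\ge3$, it is enough to show that
$E\ge-18$ for $e\ge2$, and that $E\ge-3m-9$ for $e=1$. We shall use
$3m-2n\ge m+2$ and $\nu\le H$.

In case (A),
$$
E=H((3m-2n)p-3j)-5p-3m\nu.
$$
If $e=1$ then $\nu=1$ and $p=j\le m$, so $E\ge p(m-6)-3m\ge-3m-9$. If $e\ge2$ and
$p\ge3$, then $p\ge2j$ and $(m+2)p-3j-3m\ge0$, so that
$$
E\ge(m-3)(p-3)-9-3j.
$$
This is at least $-18$: it is obvious for $j\le3$, and for $j\ge4$ we have
$m\ge j$ and $p-3\ge3$. There remains the case $e=p=2$. Then $\sigma=m$, and (4.1)
gives $m=2n-1$. Hence $E=H(4m-5)-10-3m\nu$ with $\nu\le\min(H,2)$, and so
$E\ge-14$.

In case (B),
$$
E=H((3m-2n)p-2j)-5p-5-3m\nu.
$$
If $e=1$ then $j\le p\le(m-1)/2$, so $E\ge p(m-5)-5-3m\ge-3m-7$. If $e\ge2$ then
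$p\ge2j+1$, and as before $E\ge(m-3)(p-3)-14-2j$. This is at least $-18$: it is
obvious for $j\le2$, and for $j\ge3$ we have $m>3$ and $p-3\ge2j-2$.

\gap
{\bf The pole inequality (4.6).} {\it For a standard pair we have
$N+s\le3\gamma+6$, and hence $Z\le5\gamma+4$.}

\gap
PROOF. If there are $k\ge2$ packets, then (4.4) and (4.5) give
$$
N+s\le3\gamma-3(m-1)(k-1)+3k(m+1)/2=3\gamma+6-3(m-3)(k-2)/2\le3\gamma+6.
$$
If there is one packet and it has $e\ge2$, they give the assertion at once.

Suppose there is one packet and it has $e=1$. Going up from it, we show that on
every edge $e$ equals the index. This is clear for the lowest edge. Let an edge
with $e'=r'$ leave a fork. By (3.6.3) all the multiplicities at the fork are
multiples of $e'$, so all the roots are major. Different orbits lead to different
packets, so the roots form one orbit. Thus $e=\sigma e'$ and
$\ell e'=(1+\sigma w)/\sigma$. The index $r$ of the incoming edge is a multiple of
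$e'$ with $\ell r\in\Z$, and hence a multiple of $e$. As it divides $e$, it equals
$e$. So the top edge has index $v$. But its index divides $u$, because at a disc
with irrational $\lambda>1$ the leading monomial of a related $\phi$ is
$(X^uY^v)^{\rho_\phi}$. This contradicts $1\le u<v$.

\sect{Section 5: The Zeros of $dg$ and the Degree}

Let $r$ be the index of the top edge. We have just seen that it divides $u$ and
$v$, and we write
$$
u=ra\quad\text{ and }\quad v-u=rb,\quad\text{ so that }\quad\deg f=mr(2a+b).
$$
By the {\bf mirror discs} we mean the substitutions $X=\xi Y^{\lambda-1}$,
expanded in decreasing powers of $Y$. Items (3.1) to (3.4) apply to them. For
$\lambda>1$ they give the same weighted leading forms as the discs with
$\lambda>1$, and we have $\delta=v-u+u\lambda$. The next lemma is known; see
\cite{Cas, Mak}.

\gap
{\bf Lemma (5.1).} {\it After a translation of $X$, the mirror discs with
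$\lambda\ge0$ are regular and have $f_0=\xi^{mu}$.}

\gap
PROOF. While $\delta=v-u+u\lambda$ and $\lambda>0$ we have $0<\ell u<1$. So the
disc is regular, and by (3.4) the polynomial $h$ has only one root. At
$\lambda=1$ we make this root $0$ by translating $X$. For $0<\lambda<1$ it is $0$
by (3.2). At $\lambda=0$ a nonzero root of $f_0$ would give a place of $C_c$ where
$Y$ has a pole and $XY$ has a finite nonzero value. There $X\,dY$ would have a
nonzero residue. But $J(f,g)X\,dY-f\,dg$ is closed, and hence exact, so $X\,dY$ is
exact on $C_c$.

\gap
{\bf The zero inequality (5.2).} {\it For a standard pair we have
$$
Z\ge mr\,(b-\gcd(a,b)).
$$}

PROOF. Put $x=XY$ and $y=1/Y$, and let $A=mra$ and $D=mrb$. By (5.1),
$f=y^{-D}F(x,y)$, where $F$ is a polynomial with $F(x,0)=x^A$. On $C_c$, up to
constant factors,
$$
dg=dY/f_X=y^{D-1}\,dy/F_x.
$$
Let $\delta_c$ be the delta invariant of the germ $F-cy^D=0$ at the origin. Summed
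over its branches, the order of $y$ is $A$. The order of $dy/F_x$ is $-2\delta_c$,
by the conductor formula \cite[(3.3.2)]{AA}. Hence $Z\ge A(D-1)-2\delta_c$.

With $\epsilon^D=1/c$, the germ is isomorphic to $F(x,\epsilon y)-y^D=0$. This
tends to $x^A-y^D=0$ as $c\to\infty$. By upper semicontinuity of the delta
invariant, for large $c$ we have
$$
2\delta_c\le(A-1)(D-1)+\gcd(A,D)-1.
$$
Therefore $Z\ge D-\gcd(A,D)$.

\gap
The first two assertions of the next lemma are variants of restrictions found in
\cite{GGV2}.

\gap
{\bf Shape Lemma (5.3).} {\it We have $\gcd(a,b)\le b/2$, \ $a\le(b-1)^2$, and
$a+b\le rb+1$.}

\gap
PROOF. By (2.4), on all mirror discs $\delta\ge v_0$, where
$v_0=\deg f(0,Y)/m>0$, with equality for $\lambda$ near $-\infty$. On them $\ell$
is a strictly increasing function of $\lambda$. This follows from (5.1) for
$\lambda\ge0$, and for $\lambda<0$ it holds because $\delta$ is positive and
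nondecreasing. So by (3.3), every $\phi$ which is related to $f$ at some
$\lambda>1$ remains so for all smaller $\lambda$. In particular all mirror discs
are regular. Moreover $\rho_\phi v_0=\deg\phi(0,Y)$ is an integer. Hence $r$
divides $v_0$, and $\delta\ge r$ throughout.

Consider the largest $\lambda$ at which $h$ has a nonzero root. It exists because
$\delta$ stays positive, and it is negative by (5.1). There $\deg h=u$ and
$\delta=rb+u\lambda$. We claim that $|\ell|u>\sigma-1$. This is clear if
$\sigma=1$. It is also clear if a nonzero root is a pole of $q$, since then each
of its $\sigma$ conjugates has $|\ell|e_i\ge1$. In the remaining case $q$ has at
least $\sigma\ge2$ nonzero zeros and has degree $1$. So it has a pole at $0$ of
order $|\ell|e_0\ge\sigma-1$, and $e_0<u$. This proves the claim, which says that
$$
rb=\delta(1+|\ell|u)>\sigma\delta.
$$
Now $\sigma\delta=r(\sigma b+La)$ is a positive multiple of $r\gcd(a,b)$. So
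$\gcd(a,b)$ is a proper divisor of $b$. Since $\delta\ge r$ we also get
$\sigma\le b-1$, and so
$$
ra=(rb-\delta)/|\lambda|\le r(b-1)\sigma\le r(b-1)^2.
$$

For the last assertion we return to the tree. The top edge has $\Delta<e$, so by
(4.2) it ends at a fork. There $\kappa=1$ and $\lambda>0$, so $\eta$ can be taken
constant, and (2.4) gives $\delta\ge1$. Since $\ell\ge1/r$, we get
$a+b\le\ell v=1+rb/\delta\le1+rb$.

\gap
{\bf Degree-Genus Theorem (5.4).} {\it Let $(f,g)$ be any jacobian pair which is
not automorphic, with $\deg f\ge\deg g$, and let $\gamma=\gamma(f)$. Then
$N\le3\gamma+5$, and $(f,g)$ is equivalent to a standard pair $(f^*,g^*)$ with
$$
\deg_Yf^*-\deg_Xf^*\le10\gamma+8\quad\text{ and }\quad
\deg g^*<\deg f^*<37(\gamma+1)^{3/2}.
$$}

PROOF. By (2.5) we may assume that the pair is standard. The bound on $N$ follows
from (4.6). Put $D=mrb=\deg_Yf-\deg_Xf$. By (5.3), (5.2) and (4.6),
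$$
D\le2Z\le10\gamma+8.
$$
By (5.3) the number $1+a/b$ is at most $b$, and also at most $(rb+1)/b$. So it is
at most $\sqrt{rb+1}$. As $rb\le D/3$, we get
$$
\deg f=D(1+2a/b)\le D\bigl(2\sqrt{rb+1}-1\bigr)<2D\sqrt{rb}
\le\frac{2}{\sqrt3}(10\gamma+8)^{3/2}<37(\gamma+1)^{3/2}.
$$

\sect{Section 6: Small Genus}

Call an edge {\bf thin} if $\Delta<e$. The top edge is thin. By (4.2), a thin
edge ends at a fork.

\gap
{\bf Thin Edge Lemma (6.1).} {\it Every thin edge has index at least $3$. Let a
thin edge of index $r$ end at a fork which no thin edge leaves; this condition is
automatic if $r$ is a prime or $r=4$. Then, in the notation of (3.6), we have
$w\ge2$ and $2\le L<\sigma$, and $r-je_0$ is a positive multiple of $\sigma$.}

\gap
PROOF. We have $\Delta/e=Lw/(1+\sigma w)\ge L/(1+\sigma)$, so $L\le\sigma$. Hence
$\Delta_0<e_0$, and as no thin edge leaves the fork, $\Delta_0<0$. From
$L(r-je_0)=-j\sigma\Delta_0$ we see that $r-je_0$ is a positive multiple of
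$\sigma$. If $L=1$ then $\Delta_i<e_i$ for all $i$. If $w=1$ then
$\sigma\Delta_1=\Delta-Le_0<e-e_0=\sigma e_1$. In either case every edge leaving
the fork would be thin, and by (3.6.2) there is one. So $w\ge2$ and $L\ge2$, and
$L<\sigma$ by coprimality. In particular $r\ge3$.

By (3.6.3) and (4.2), an edge of index $1$ is not thin. So the hypothesis holds
when $r$ is prime, and this excludes $r=2$. Hence the hypothesis also holds when
$r=4$.

\gap
{\bf Proposition (6.2).} {\it Assume that $Z\le34$. Then either $(m,n)=(3,2)$ and
some packet has $e\ge8$, or else $Z\ge32$ and $N\le10$.}

\gap
PROOF. Let $r,a,b$ be as in Section 5, and put $b'=b-\gcd(a,b)$. By (5.2) we have
$mrb'\le34$, where $m\ge3$ and $r\ge3$. So $1\le b'\le3$. By (2.3), either
$mr(2a+b)\ge125$, or else $mr(2a+b)=108$ and $m=3$. At the fork which ends the top
edge,
\begin{equation*}
H/r=L(a+b)-\sigma b\ \text{ is a positive divisor of $b$ and of $L$,}
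\tag{1}
\end{equation*}
because $b=wH/r$ and $L=jH/r$.

Suppose that $b'=3$. Then $m=r=3$, and $(L,\sigma)=(2,3)$ by (6.1). Either $b=4$
and $a$ is odd, or $b=6$ and $3$ divides $a$. By (1), $2a-b$ is $1$ or $2$. So
$(a,b)=(3,4)$ and $\deg f=90$, which is excluded.

Suppose that $b'=2$. Then $mr\le17$ and $r\le5$. By (5.3), $(a,b)$ is one of
$(1,3)$, $(2,3)$, $(4,3)$, $(2,4)$, $(6,4)$. The condition on the degree excludes
the first two, and allows $(2,4)$ only for $m=r=4$. By (6.1), $\sigma\le r$ and
$(L,\sigma)$ is one of
$$
(2,3),\quad(3,4),\quad(2,5),\quad(3,5),\quad(4,5).
$$
The corresponding values of $H/r$ are $5,9,-1,6,13$ for $(a,b)=(4,3)$, and
$8,14,0,10,20$ for $(a,b)=(6,4)$. For $(a,b)=(2,4)$ only the first two pairs can
occur, and they give $0$ and $2$. All of these violate (1).

Thus $b'=1$, and $(a,b)=(1,2)$ by (5.3). The top edge has type $(2r,3r)$, we have
$\deg f=4mr$, and $(m,r)$ is one of $(11,3)$, $(8,4)$, $(3,11)$, $(3,9)$, $(4,8)$.
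By (1) and (3.6.1),
$$
(w,H,L,\sigma)=(1,2r,2j,3j-1)\quad\text{ or }\quad(2,r,j,(3j-1)/2).
$$
If no thin edge leaves the first fork, then by (6.1)
\begin{equation*}
w=2,\quad j\ge3,\quad\text{and $r-je_0$ is a positive multiple of }(3j-1)/2.
\tag{2}
\end{equation*}

{\it The case $r=3$.} Here (2) is impossible.

{\it The case $(m,r)=(8,4)$.} By (2), $j=3$ and $e_0=0$, so the other $e_i$ add up
to $3$. An edge leaving the fork therefore has index $1$ and type $(3e_i-4,e_i)$.
By (4.2) its type is $(5,3)$. At its packet, (4.1) reads $5\sigma=H(23+3n)$ with
$\sigma\le8$ and $n\in\{3,5,7\}$. This has no solution.

{\it The case $(m,r)=(3,11)$.} By (2), $j=3$. So some packet has type $(3e-11,e)$,
and (4.2) gives $e\ge8$.

{\it The case $(m,r)=(3,9)$.} Here (2) has no solution. So a thin edge leaves the
first fork, and its index is $3$. At its own fork, (6.1) gives $(L,\sigma)=(2,3)$
and $\Delta_0<0$, so that $H\ge3$. Hence some packet has $\Delta\le2e-3$, and
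(4.2) gives $e\ge8$.

{\it The case $(m,r)=(4,8)$.} Here $n=3$ and $Z\ge32$. We must show that $N\le10$.
If $w=1$ then $j$ is even, since $L$ and $\sigma$ are coprime. By (3.6.3) the edges
leaving the fork then have index at most $2$, and (6.1) gives a contradiction. So
$w=2$.

Suppose that a thin edge leaves the first fork. It has index $4$, so $4$ divides
its $e_i$, and $e_i<24$. If $j\ge3$ and $i>0$ then $\Delta_i=je_i-8\ge e_i$, which
is excluded. So $i=0$ or $\sigma=1$, and therefore
$\Delta_i/e_i=(L-H/e_i)/\sigma<2/3$. Now apply (6.1) at the end of this edge. If
$(L,\sigma)=(3,4)$ there, then $\Delta_i/e_i=3w/(1+4w)\ge2/3$. If
$(L,\sigma)=(2,3)$ there, then $\ell=1/4$ and $e_i=4(1+3w)\ge28$. Both are
impossible.

So (2) holds at the first fork. It gives $j=3$ and $e_0=0$. There are at most two
nonzero orbits, their $e_i$ add up to $6$, and $\Delta_i=3e_i-8$. An edge of type
$(1,3)$ or $(7,5)$ would have index $1$ and end at a packet. But at a packet
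\begin{equation*}
\sigma\Delta=H(7e-1)\quad\text{ with }\quad\sigma\le4,
\tag{3}
\end{equation*}
and neither type satisfies this. So, up to conjugation, exactly one edge leaves
the first fork. It has type $(4,4)$ or $(10,6)$, and index at most $2$. Neither
type satisfies (3). Hence the edge ends at a second fork, where $2\ell$ is an odd
integer, and the edges leaving this fork end at packets.

For the type $(4,4)$, the number $\sigma w=4\ell-1$ is odd and $w$ divides $4$.
So $w=1$ and $H=4$, and by (3.6.2) there is one packet, with $\Delta\le4$. For the
type $(10,6)$, $H$ is even because $L=\ell H$ is an integer. So $w$ is $1$ or $5$,
and $\sigma=(6\ell-1)/w\le6$. If $w=5$ then $(H,L,\sigma)=(2,7,4)$. This gives a
packet of type $(5,1)$, contrary to (3). If $w=1$ then $(H,L,\sigma)=(10,5,2)$,
and there is one packet, with $\Delta=5$. In both surviving cases
$N=12e\Delta/(7e-1)\le10$.

\gap
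{\bf Small Genus Theorem (6.3).} {\it Let $(f,g)$ be any jacobian pair with
$\deg f\ge\deg g$. If $\gamma(f)\le6$ then it is automorphic. The same is true if
$\gamma(f)\le8$ and $N\le9$.}

\gap
PROOF. Otherwise, by (2.5), we may assume that the pair is standard. Let
$\gamma\le6$. By (4.6), $Z\le34$ and $N+s\le24$. The second alternative of (6.2)
would give $2\gamma-2\ge32-20$, which is false. So $(m,n)=(3,2)$, and some packet
$P$ has $e\ge8$. Since $24\ge\Theta(P)\ge3e(2H+1)/\sigma$, we get $\sigma=3$,
$H=1$, $e=8$ and $\Delta=13$. Now (4.3) gives $\gamma(P)\ge7$, contrary to (4.4).

Let $N\le9$. A packet with $e\ge8$ contributes at least $ne\ge16$ to $N$, so (6.2)
shows that $Z\ge32$. Also $s<N$, because each packet contains a pole of order
$nH\ge2$. Hence $2\gamma-2\ge32-17$, and so $\gamma\ge9$.

\sect{Section 7: Hyperelliptic Fibres}

Let $(f,g)$ be a jacobian pair which is not automorphic, with $\deg f\ge\deg g$.
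We no longer assume it to be standard. Let $\pi:\overline W\to\PP^2$ be the
normalization of the projective target plane in $\C(X,Y)$, and let $W$ be the part
over the affine plane. As noted in the proof of (2.5), for general $c$ the line
$U=c$ is transversal to the branch locus. So its inverse image is the smooth curve
$C_c$, and it lies in the smooth locus of $\overline W$.

By Zariski's Main Theorem the source plane is an open subset of $W$. Since it is
affine, its complement is a union of curves $E_1,\dots,E_l$. Their images are
components of $B$. Let $\mu_i$ be the ramification index of $\pi$ along $E_i$. The
ring $R_2$ is factorial and its units are constant. So we have the well-known
description of the class group and the canonical class:
\begin{equation*}
\operatorname{Cl}(W)=\Z E_1\oplus\dots\oplus\Z E_l
\quad\text{ and }\quad K_W=\sum(\mu_i-1)E_i.
\tag{7.1}
\end{equation*}
Here $l\ge1$, so $N>1$. By purity of the branch locus and the simple connectedness
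of $\C^2$, some $\mu_i$ is greater than $1$.

Surfaces with hyperelliptic sections go back to Castelnuovo; see \cite{CD} for a
modern account. As in that theory, we shall be led to a double covering or to a
conic bundle. We use (7.1) to rule out both.

\gap
{\bf Involution Lemma (7.2).} {\it There is no involution $\iota$ of $\C(X,Y)$
which fixes $f$ and $g$ and for which $C_c/\iota$ is rational for general $c$.}

\gap
PROOF. Let $\overline W_1=\overline W/\iota$ and $W_1=W/\iota$. If $N=2$, then a
ramified $E_i$ is the whole inverse image of a plane curve. So it is torsion in
$\operatorname{Cl}(W)$, contrary to (7.1). Thus $N/2\ge2$, and some curve of $W_1$
is ramified over the affine plane. Its inverse image in $W$ is made up of some of
the $E_i$. So by (7.1) its class in $\operatorname{Cl}(W_1)$ has infinite order.

The curve $C_c/\iota$ is an ample smooth rational curve in the smooth locus of
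$\overline W_1$, with self-intersection $N/2$. A resolution of $\overline W_1$ has
irregularity zero. So the line bundle of this curve has $N/2+2$ independent
sections, that is, its $\Delta$-genus is zero. By the classification of such
polarized varieties \cite[\S5]{Fuj}, it embeds $\overline W_1$ as the Veronese
surface, a cone over a rational normal curve, or a smooth rational normal scroll.

The complement of $W_1$ is a hyperplane section. Since $\operatorname{Cl}(W_1)$ is
infinite, $\overline W_1$ is a smooth scroll and this section contains no ruling.
So the section is reduced and irreducible. It covers the line at infinity with
degree $N/2$. By purity, this covering is unramified away from the single point at
infinity of $B$. Hence $N/2=1$, a contradiction.

\gap
{\bf Hyperelliptic Theorem (7.3).} {\it Let $(f,g)$ be a jacobian pair with
$\deg f\ge\deg g$. If the general fibre of $f$ is hyperelliptic, then $(f,g)$ is
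automorphic.}

\gap
PROOF. Suppose not, and let $\gamma=\gamma(f)$. By (6.3) we have $\gamma\ge7$, and
either $N\le\gamma$ or $N\ge10$. The hyperelliptic involutions of the fibres
define an involution of $\C(X,Y)$ which fixes $f$. By (7.2) it does not fix $g$.
So the function field of $C_c$ is generated by $g$, of degree $N$, and a function
of degree $2$. The Castelnuovo-Severi inequality gives $\gamma\le N-1$. Therefore
$N\ge10$.

Let $S$ be the minimal resolution of $\overline W$, and let $D$ be the pull-back
of a line. Then $D$ is nef, $D^2=N\ge10$, and $C_c$ is a member of $|D|$. By
adjunction, $|K_S+D|$ does not separate two conjugate points of $C_c$. Reider's
theorem \cite[Theorem 1]{Rei} says that two points which are not separated by
$|K_S+D|$, where $D$ is nef and $D^2\ge10$, lie on an effective divisor of
$D$-degree at most $2$.

So through a general point of $S$ there passes an irreducible curve $\Phi$ with
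$D\cdot\Phi\le2$, and we may take these curves in one algebraic family. The Hodge
index theorem gives $0\le N\Phi^2\le4$, so $\Phi^2=0$. Since $S$ is rational, the
curves $\Phi$ are the fibres of a morphism $\psi:S\to\PP^1$. Since $\gamma>0$, we
have $D\cdot\Phi=2$.

Suppose that $\pi$ maps a general $\Phi$ two-to-one onto a line. Then
$\C(X,Y)$ has degree $2$ over $\C(f,g,\psi)$. As $\psi$ has degree $2$ on $C_c$,
the involution of this extension contradicts (7.2). Hence $\Phi$ maps birationally
onto a conic. So it is rational, and $(K_S+D)\cdot\Phi=0$.

Since $S$ is the minimal resolution, every $(-1)$-curve on it has positive
$D$-degree. A component $\Gamma$ of a reducible fibre of $\psi$ is a smooth
rational curve with $\Gamma^2\le-1$. Therefore
$$
(K_S+D)\cdot\Gamma=-2-\Gamma^2+D\cdot\Gamma\ge0.
$$
Counted with multiplicities these numbers add up to $0$, so they all vanish. Thus
$K_S+D$ is linearly equivalent to a multiple of $\Phi$. Intersecting with $D$ we
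find that
$$
K_S+D\sim(\gamma-1)\Phi.
$$
On $W$ the class of $D$ is zero. So $K_W$ is divisible by $\gamma-1$ in
$\operatorname{Cl}(W)$, and by (7.1)
$$
\gamma-1\ \text{ divides }\ \mu_i-1\quad\text{ for all }i.
$$

Choose $i$ with $\mu_i>1$, so that $\mu_i\ge\gamma$. The curve $\pi(E_i)$ has
degree at least $3$. For otherwise it is a line or a parabola, and an automorphism
of the target carries it to a coordinate axis, contrary to (2.1). So the closure
of $E_i$ in $S$ does not lie in a fibre of $\psi$, and hence it meets $\Phi$. It
occurs with multiplicity $\mu_i-1$ in the ramification divisor of $S\to\PP^2$,
which is effective and equivalent to $K_S+3D$. Therefore
$$
\gamma-1\le\mu_i-1\le(K_S+3D)\cdot\Phi=4,
$$
contrary to $\gamma\ge7$.

\gap
{\bf Remark (7.4).} Two families of numerical data show where these methods stop.
Neither is known to come from polynomials.

First take $(u,v)=(4,12)$ and $2m=3n-1$. The relations of Section 3 allow one fork
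followed by one packet, of type $(5,3)$. Its curve $\Gamma_P$ is trigonal of genus
$m-1$. So an extension of (7.3) to trigonal fibres has to face the case
$\gcd(\deg f,\deg g)=16$, which is the first one left open in \cite{Hei} and
\cite{GGV1}.

Next take $(u,v)=(3i+1,9i+3)$ and $(m,n)=(4i,3)$, with $i$ prime to $3$. The
relations allow one fork followed by one packet, of type $(3i+2,3)$. For every $i$
the analogue of $\Gamma_P$ for the fibres of $g$ is an elliptic curve. This is why
our hypotheses concern the component of larger degree.

\end{document}
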